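\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{Dynamics of poles of elliptic solutions to the BKP equation
from a single residue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Rudneva-Zabrodin theorem on the motion of poles of
elliptic solutions to the BKP equation. The equation of motion of a pole is the
residue of the BKP equation at this pole, so neither a linear problem nor a wave
function is needed. The same calculation also gives the velocities of the poles in the
time $t_5$.
\end{abstract}

\section{Introduction}

The study of moving poles of solutions to soliton equations goes back to Airault, McKean and
Moser \cite{AMM77}. For the Kadomtsev-Petviashvili (KP) equation the poles form a
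Calogero-Moser system. This was established in \cite{CC77,Krichever78} for rational
solutions and in \cite{Krichever80} for elliptic ones. Rudneva and Zabrodin \cite{RZ19}
considered the same problem for the KP equation of type B (BKP) and found a different
system, in which the forces depend on velocities and involve triples of particles.
The purpose of this note is to give a simpler proof of their result.

We know of three derivations of this system. The original one \cite{RZ19} (see also
the review \cite{Z19}) inserts a double-Bloch ansatz into the linear problem
$\p_t\psi=\p_x^3\psi+6u\p_x\psi$ and computes a commutator of matrices with the help of
functional identities for elliptic functions. In \cite{Z21} the system is obtained as a singular
limit of the third Calogero-Moser flow, in which the particles merge in pairs. The shortest
derivation, and the closest to ours, is due to Krichever and Zabrodin
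\cite[Proposition 2.5]{KZ22}. They work near one pole and take as input a solution $\psi$ of
the linear problem with a simple pole there. They obtain four relations among the Laurent
coefficients of $\psi$ and $u$, differentiate one of them in time, and use two others to
eliminate the coefficients of $\psi$. To apply this to a solution of the BKP equation, one
needs to know in addition that such a $\psi$ exists.

We return to the older idea of \cite{AMM77,CC77}, which is to put the pole ansatz into the
non-linear equation. For BKP this looks unattractive, since the equation is cubic and its
terms have poles of order up to six. Our observation is that only the residue is needed, and that
it can be found almost without calculation. No auxiliary function is introduced, so
there is nothing to construct and nothing to eliminate.

The BKP equation \cite{DJKM82} for the tau-function $\tau$ of the variables $t_1=x$,
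$t_3=t$ and $t_5$ is
\beq\label{hirota}
\bigl(D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5\bigr)\,\tau\cdot\tau=0,
\eeq
where $D_k$ is the Hirota derivative in $t_k$. Put $F=\log\tau$ and $u=F_{xx}$.
Dividing by $2\tau^2$, one gets the usual non-linear form of the equation:
\beq\label{bkp}
5F_{tt}=30\bigl(uu''+2u^3-uF_{xt}\bigr)+\bigl(u'''-5u_t+9F_{t_5}\bigr)' .
\eeq
Here and below a prime stands for $\p_x$ and a dot for $\p_t$.

Let $\sigma$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ be the Weierstrass functions of a
fixed lattice. The elliptic solutions in question are
\beq\label{tau}
\tau=e^{a+bx+cx^2/2}\prod_{j=1}^N\sigma(x-x_j),\qquad u=c-\sum_{j=1}^N\wp(x-x_j).
\eeq
Here $c$ is a constant, $a$, $b$, $x_1,\ldots,x_N$ are smooth functions of $t$, $t_5$, and the
points $x_j$ are pairwise distinct modulo the lattice. (In \cite{RZ19} $a$ is constant and $b=0$.)
We write $x_{ij}=x_i-x_j$. The statement to be proved is the following.

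\medskip
\noindent
{\it If the function (\ref{tau}) satisfies the BKP equation, then for $i=1,\ldots,N$
\beq\label{eom}
\ddot x_i+6\sum_{j\neq i}(\dot x_i+\dot x_j+12c)\,\wp'(x_{ij})
-72\sum_{j\neq k\neq i}\wp(x_{ij})\wp'(x_{ik})=0,
\eeq
where the last sum runs over ordered pairs $(j,k)$ such that $i,j,k$ are all distinct.}
\medskip

The constant $c$ disappears from (\ref{eom}) in the variables $x_j+6ct$.
This is the normalization in which the result is stated in \cite{RZ19}.

The proof is given in Section 2. Section 3, which is not needed for it, deals with the
time $t_5$. In the appendix we recall the standard passage from (\ref{hirota}) to (\ref{bkp})
and check that the result also applies when the BKP equation is written as a
zero curvature system.

\section{Residues of the BKP equation and dynamics of poles}

Set $\wp_j=\wp(x-x_j)$. Differentiating $F=\log\tau$ and using
$\wp''=6\wp^2-\frac12 g_2$, we have
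\beq\label{der}
\begin{aligned}
u&=c-\sum_j\wp_j, &\qquad F_{xt}&=\dot b+\sum_j\dot x_j\wp_j,\\
u''&=\tfrac12 Ng_2-6\sum_j\wp_j^2, &\qquad
F_{tt}&=\ddot a+\ddot b\,x-\sum_j\bigl(\ddot x_j\,\zeta(x-x_j)+\dot x_j^2\,\wp_j\bigr).
\end{aligned}
\eeq
We take the residue of (\ref{bkp}) at $x=x_i$. Two kinds of terms have no residues at all:
$x$-derivatives of meromorphic functions, and powers of a single $\wp_j$, which are even about
each of their poles. Thus the left hand side of (\ref{bkp}) contributes $-5\ddot x_i$, and
the last bracket contributes nothing (note that $F_{t_5}=\tau_{t_5}/\tau$ is meromorphic).

It remains to multiply out the three products. Writing $\simeq$ for equality up to
linear combinations of the powers $\wp_j^n$, $n\geq 0$, with $x$-independent coefficients, we get
\begin{align*}
uu''&\simeq 6\sum_{j\neq k}\wp_j^2\wp_k,\\
2u^3&\simeq -6\sum_{j\neq k}\wp_j^2\wp_k-12\sum_{j<k<l}\wp_j\wp_k\wp_l
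+12c\sum_{j<k}\wp_j\wp_k,\\
-uF_{xt}&\simeq\sum_{j<k}(\dot x_j+\dot x_k)\wp_j\wp_k .
\end{align*}
The terms $\wp_j^2\wp_k$ cancel in the sum, and therefore
\beq\label{main}
\ddot x_i+6\res_{x=x_i}K=0,\qquad
K=\sum_{j<k}(\dot x_j+\dot x_k+12c)\,\wp_j\wp_k-12\sum_{j<k<l}\wp_j\wp_k\wp_l .
\eeq
Every term of $K$ which is singular at $x_i$ has the form $\wp_i f$ with $f$ regular at $x_i$.
Since $\wp_i=(x-x_i)^{-2}+O(1)$, its residue is $f'(x_i)$. Hence
$$
\res_{x=x_i}K=\sum_{j\neq i}(\dot x_i+\dot x_j+12c)\,\wp'(x_{ij})
-12\sum_{j\neq k\neq i}\wp(x_{ij})\wp'(x_{ik}),
$$
and (\ref{main}) is the equation of motion (\ref{eom}). This completes the proof.

\medskip

Let us add three comments. First, the cancellation has a simple reason. By the
classical formula $\sigma(x+y)\sigma(x-y)=\sigma^2(x)\sigma^2(y)\bigl(\wp(y)-\wp(x)\bigr)$,
the ratio $\tau(x+y)\tau(x-y)/\tau^2(x)$ has degree at most one in each $\wp_j$, and so the same is
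true of $\tau^{-2}D_1^6\,\tau\cdot\tau$. Second, $K$ is an elliptic function, so its residues
add up to zero. The form (\ref{main}) thus makes it evident that $\sum_i\dot x_i$ is an
integral of motion, a fact proved in \cite{RZ19}. Third, the proof applies without change to
the degenerate cases $\wp(x)=x^{-2}$ and $\wp(x)=\kappa^2\sinh^{-2}(\kappa x)+\kappa^2/3$.

\section{Dynamics of poles in the time $t_5$}

Here we put $c=0$ and restore the terms that were dropped. Let $E$ be the right hand side of
(\ref{bkp}) minus the left hand side. Since $\wp''''=120\wp^3-18g_2\wp-12g_3$, the terms
$-120\wp_j^3$ of $u''''$ cancel the terms $120\wp_j^3$ of $30(uu''+2u^3)$. Likewise, the
terms $-30\dot x_j\wp_j^2$ of $-5u_t'$ cancel the terms $30\dot x_j\wp_j^2$ of $-30uF_{xt}$.
What is left is
\beq\label{E}
E=30K+5\sum_j\ddot x_j\,\zeta(x-x_j)
+\sum_j\bigl(9\,\p_{t_5}x_j+5\dot x_j^2+\gamma\bigr)\wp_j-5\ddot b\,x+C,
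\eeq
where $\gamma=30\dot b+(18-15N)g_2$ and $C$ does not depend on $x$. So the poles of $E$ are at
most double. The residues vanish exactly when (\ref{eom}) holds, and the coefficients of the
double poles vanish exactly when
\beq\label{t5}
9\,\p_{t_5}x_i=-5\dot x_i^2-30\sum_{j\neq i}(\dot x_i+\dot x_j)\wp(x_{ij})
+180\sum_{j\neq k\neq i}\wp(x_{ij})\wp(x_{ik})-\gamma .
\eeq

Conversely, suppose that functions $x_i$ and $b$ of $t,t_5$ satisfy (\ref{eom}), (\ref{t5}) and
$\ddot b=0$. Then $\sum_j\ddot x_j=0$, so (\ref{E}) is an elliptic function without poles and does not
depend on $x$. The function $a$ enters $E$ only through the term $-5\ddot a$, so
locally in the times it can be chosen to make $E=0$. Thus the BKP equation imposes no further
conditions on the poles.

\section{Conclusion}

We have shown that the equations of motion (\ref{eom}) are the residues of the BKP
equation (\ref{bkp}). At $c=0$ the correspondence holds term by term: in
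(\ref{hirota}), the operator $D_3^2$ gives the acceleration, $D_1^3D_3$ gives the two-body force,
$D_1^6$ gives the three-body force, and $D_1D_5$ gives nothing.

The linear problem remains useful for other purposes. It provides the Manakov triple and the
spectral curve of \cite{RZ19}, and the criterion of \cite{KZ22} for the existence of
meromorphic wave functions. We have not rederived these results. It would be interesting
to see whether the higher bilinear equations of the BKP hierarchy, treated in the same way, yield
explicit formulas for the higher flows and integrals of motion.

\section*{Appendix}
\def\theequation{A\arabic{equation}}
\setcounter{equation}{0}

\subsection*{The bilinear form}

The following calculation is standard (see \cite{Hirota04}). By definition,
$P(D)\,\tau\cdot\tau$ is the result of applying $P(\p_{y_1},\p_{y_3},\p_{y_5})$ to
$\tau({\bf t}+{\bf y})\tau({\bf t}-{\bf y})$ at ${\bf y}=0$, where ${\bf t}=(x,t,t_5)$.
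With $\delta=y_1\p_x+y_3\p_t+y_5\p_{t_5}$, Taylor's formula gives
$$
\frac{\tau({\bf t}+{\bf y})\,\tau({\bf t}-{\bf y})}{\tau^2({\bf t})}
=\exp\Bigl(\delta^2F+\frac{1}{12}\,\delta^4F+\frac{1}{360}\,\delta^6F+\ldots\Bigr).
$$
From the coefficients of $y_1^6$, $y_1^3y_3$, $y_3^2$ and $y_1y_5$ we find
$$
\begin{aligned}
\frac{D_1^6\,\tau\cdot\tau}{2\tau^2}&=u''''+30uu''+60u^3, &\qquad
\frac{D_1^3D_3\,\tau\cdot\tau}{2\tau^2}&=u_t'+6uF_{xt},\\
\frac{D_3^2\,\tau\cdot\tau}{2\tau^2}&=F_{tt}, &\qquad
\frac{D_1D_5\,\tau\cdot\tau}{2\tau^2}&=F_{xt_5}.
\end{aligned}
$$
These formulas turn (\ref{hirota}) into (\ref{bkp}).

\subsection*{The zero curvature form}

In \cite{RZ19} the BKP equation is also written as the system
\beq\label{sys}
\begin{aligned}
3w'&=10u_t+20u'''+120uu',\\
w_t-6u_{t_5}&=w'''-6u'''''-60uu'''-60u'u''+6uw'-6wu'.
\end{aligned}
\eeq
Suppose only that $u=c-\sum_j\wp(x-x_j)$ solves (\ref{sys}) together with some function $w$.
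Define $F=\log\tau$ by (\ref{tau}), with $a$ and $b$ still to be chosen. The first equation gives
$$
w=\tfrac{10}{3}F_{xt}+\tfrac{20}{3}u''+20u^2
$$
up to a function of $t,t_5$, which we absorb into $\dot b$. Then
\begin{align*}
w_t&=\tfrac{10}{3}F_{xtt}+\tfrac{20}{3}u_t''+40uu_t,\\
w'''&=\tfrac{10}{3}u_t''+\tfrac{20}{3}u'''''+40uu'''+120u'u'',\\
6uw'-6wu'&=20(uu_t-u'F_{xt})+40(uu'''-u'u'')+120u^2u',
\end{align*}
and the second equation, multiplied by $3/2$, becomes the $x$-derivative of (\ref{bkp}).
So (\ref{bkp}) holds up to a function of $t,t_5$, which we absorb into $\ddot a$.
Hence the poles of $u$ satisfy (\ref{eom}).

\end{document}
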